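# Noise-induced Input Dependence at Infinite Distance in a One-way Coupled Dynamical System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-way chain of identical elements, with independent white noise on every variable, is studied with regard to its dependence on a constant input. Fujimoto and Kaneko argued from simulations that such dependence can reach infinitely far down-flow, within a medium range of noise. Here this is proved to occur in an explicit family of chains. For a scalar signal, it occurs if and only if the sum of the local spatial Lyapunov exponents of the noisy state tends to $+\infty$. For a vector signal, a continuum of inputs can remain distinguishable. For any prescribed $0<\sigma_S<\sigma_L$, a chain is constructed which has a single stable fixed point without noise and retains its input exactly when the noise strength lies in $[\sigma_S,\sigma_L]$.

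## 1 Introduction

A stimulus received by a cell passes through a cascade of reactions, each of which adds fluctuations of its own. Can the stimulus still be read at the end of an arbitrarily long cascade? Which property of the dynamics decides this? For which strengths of fluctuation is it possible?

Fujimoto and Kaneko [1] studied such questions for one-way chains of identical elements,

$$\dot X^i=F(X^i,X^{i-1})+\eta^i,\qquad X^0=\text{const},\tag{1}$$

where the components of the $\eta^i$ are independent white noises of strength $\sigma$. In simulations of an activator–inhibitor chain, the down-flow state changed with the input both abruptly (digital change) and continuously (analogue change). This happened only between two noise strengths $\sigma_S$ and $\sigma_L$. They estimated $\sigma_S$ from local Lyapunov exponents and left $\sigma_L$ without a theory. Their sequel [2] is likewise numerical and heuristic.

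The central claim, that the dependence persists as $i\to\infty$, is beyond the reach of simulation. Every site makes errors at a positive rate, and in a finite chain a very slow loss looks like permanent memory. To our knowledge, the phenomenon has not been established rigorously in any model.

We construct smooth chains of the form (1), with $F$ independent of $\sigma$, and prove three properties.

- **Property 1: stability.** Without noise, all initial states tend to one fixed point pattern, which forgets the input down-flow.
- **Property 2: controlled fluctuations.** For every $\sigma>0$ the stationary state is unique, and the laws of the $X^i$ are tight.
- **Property 3: input dependence.** The limiting law of $X^i$ depends on the input exactly when $\sigma_S\le\sigma\le\sigma_L$. Both digital and analogue changes occur.

The elements are designed for this purpose, and no claim is made about the particular kinetics simulated in [1].

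Convective instability is recalled in §2, and the model is defined in §3. The two kinds of input dependence are stated in §4 and proved in §5. The range of noise is determined in §6. Earlier work and limitations are discussed in §7.

## 2 Convective instability in a one-way coupled system

### 2.1 convective instability

The co-moving Lyapunov exponent $\lambda_v$ is the growth rate of a localized perturbation in a frame moving at velocity $v$ [3]. The growth rate per site is $\lambda^S=\max_v\lambda_v/v$ [4].

The chain $\delta\dot y^j=-r\,\delta y^j+\epsilon\,\delta y^{j-1}$ has impulse response $e^{-rt}(\epsilon t)^j/j!$. Stirling's formula gives $\lambda_v=-r+v+v\log(\epsilon/v)$, and hence

$$\lambda^S=\log(\epsilon/r).\tag{2}$$

As in [1], the local exponent $\lambda^S(i)$ is obtained by freezing the coefficients at site $i$ and repeating them along the chain.

### 2.2 input dependence at infinite distance

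We say that a chain *retains its input* if the stationary law of $X^i$ has different weak limits, as $i\to\infty$, for different inputs.

The estimate in [1] compares $\log(1/\sigma)$ with a partial sum of the $\lambda^S(i)$, evaluated at the noise-free fixed point. We shall evaluate the sum on a snapshot of the noisy stationary state.

## 3 Model

### 3.1 dynamics of a single element

An element $X=(\xi,y)$ consists of a *gate* $\xi=(z,u)\in\mathbb R^2$ and a *signal* $y\in\mathbb R^m$. The gate obeys

$$d\xi=-\nabla U(\xi)\,dt+\sigma\,dB.\tag{3}$$

To describe $U$, use the area-preserving coordinates

$$z=Z(\ell):=\sinh\sinh\ell,\qquad u=q/Z'(\ell),\qquad U(z,u)=V(\ell,q).$$

Put $\theta=2/\sigma^2$, and assume that $V$ is smooth and $e^{-\theta V}$ is integrable. The gate then has the reversible law $\pi\propto e^{-\theta V}d\ell\,dq$. Since this measure is finite, the gate does not explode [5].

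We call $|\ell|$ the *level* of the element. Let $\nu$ be the density of $\ell$, and set

$$p(x)=\pi(|\ell|>x),\qquad h(x)=\frac{\nu(x)+\nu(-x)}{p(x)},\qquad \phi(x)=\frac{\nu(-x)}{\nu(x)+\nu(-x)}.$$

Our standing assumption is that, for some $\beta\ge1$,

$$h(x)\le\beta/x\qquad(x\ge1).\tag{H}$$

It holds, for example, when $\nu$ has power-law tails. Integrating (H) gives, for $x\ge4$,

$$p(x)\ge p(1)x^{-\beta},\qquad p(x-\sqrt x)-p(x)\le Cx^{-1/2}p(x).\tag{4}$$

### 3.2 one-way coupling

The gates of different sites are independent. Each signal decays at a rate set by its gate and is driven by the *activity* $w^{i-1}=g(y^{i-1})$ of the preceding site:

$$dy^i=\left[-r(z^i)y^i+\tfrac12w^{i-1}\right]dt+\sigma\,dW^i,\tag{5}$$

$$r(z)=\sqrt{1+z^2}-z,\qquad g(y)=\frac{y}{\sqrt{1+|y|^2}}.$$

The input is $y^0=a$. We write $b=g(a)$ and, for $a\ne0$, $\mathbf e=a/|a|$. In the proofs $w^0$ may take any value in the closed unit ball. Note that $g$ is 1-Lipschitz and that $(1+2|z|)^{-1}\le r(z)\le1+2|z|$.

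Take the gates stationary and put $\Phi^i(s,t)=\exp(-\int_s^t r(z^i))$. The stationary solution is

$$y^i(t)=\frac12\int_{-\infty}^t\Phi^i(s,t)w^{i-1}(s)\,ds+N^i(t),\qquad N^i(t)=\sigma\int_{-\infty}^t\Phi^i(s,t)\,dW^i(s).\tag{6}$$

Lemma 1 below shows that the integrals converge. With $S^i(t)=\int_{-\infty}^t\Phi^i(s,t)\,ds$,

$$|y^i(t)|\le\tfrac12S^i(t)+|N^i(t)|.\tag{7}$$

The law of the right side depends on neither $i$ nor the input. Also, each finite initial segment of the chain is a nonexplosive elliptic diffusion with an invariant probability. That probability is therefore unique and attracts every initial state [6]. This gives Property 2.

Linearizing (5) at $y=0$ with the gates frozen, we obtain from (2)

$$\lambda^S(i)=\sinh\ell^i-\log2.\tag{8}$$

## 4 Input dependence

### 4.1 digital change

Set $I=\int_0^\infty\phi(x)h(x)\,dx$.

**Theorem 1.** *Let $\sigma>0$ and assume (H).*

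1. *If $I<\infty$, then $\sum_{i\le n}\lambda^S(i)\to+\infty$ almost surely. If $I=\infty$, the lower limit of this sum is $-\infty$ almost surely.*
2. *If $I=\infty$, then for every $m$ the law of $X^i$ converges to a limit independent of $a$.*
3. *If $I<\infty$ and $m=1$, the law of $X^i$ converges to one limit for all $a>0$ and to another for all $a<0$. Their mean activities are $\gamma$ and $-\gamma$, with $\gamma>0$.*

*Thus a scalar chain retains its input if and only if $\sum_{i\le n}\lambda^S(i)\to+\infty$ almost surely.*

No small parameter is involved.

### 4.2 analogue change

**Theorem 2.** *Given $m\ge1$, $\beta\ge1$ and $0<\delta\le1/2$, there is $\Lambda_0$ with the following property. Suppose that $1/\beta\le\sigma\le\beta$, that (H) holds, and that for some $\Lambda\ge\Lambda_0$:*

- *(A1) $\pi(|\ell|\le\Lambda)\le1/\Lambda$;*
- *(A2) $\phi(x)\le\beta/\log^2x$ for $x\ge\Lambda$;*
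- *(A3) $0\le V\le\beta(1+|\ell|+|q|)^\beta$ and $\int|q|\,d\pi\le\Lambda^\beta$.*

*Then for every input with $|a|\ge\delta$, the law of $X^i$ converges to a limit $\mu_{\mathbf e}$ that depends only on $\mathbf e=a/|a|$. Its mean activity is $\gamma\mathbf e$, where $\gamma\ge1-\delta$ is independent of $\mathbf e$.*

For $m=2$ and $a=(1,x^0)$, the response at infinity is therefore a continuous and injective function of the real number $x^0$.

## 5 Mechanism

A site with large positive $\ell$ integrates its input for a long time. This averages out the errors made up-flow, so that the site acts as a fresh boundary. A site with large negative $\ell$ blocks the signal. The outcome is decided by the successive record levels met on walking up-flow from the observer.

The constants $c,C>0$ depend only on $m$, $\beta$, upper and lower bounds on $\sigma$, and a lower bound on $p(1)$. The meaning of "large" may also depend on a lower bound on $|b|$. Levels are taken at time 0 unless stated otherwise.

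### 5.1 slow gates and short memory

Call a site *$\rho$-regular at time $t$* if, for all $s\ge0$,

$$|z(t-s)-z(t)|+\sigma|W(t-s)-W(t)|\le\tfrac12\max(\rho,s^{3/5}).$$

Call it *$\rho$-quiet* if in addition $|z(t)|\le\rho$. The next two lemmas, in which $\rho$ is large, are proved in the Appendix.

**Lemma 1.** *(a) In either direction of time,*

$$P\Big(\sup_{0\le t\le s}|z(\pm t)-z(0)|>\alpha\Big)\le4e^{-\alpha^2/(2\sigma^2s)}.$$

*At a given time, a site fails to be $\rho$-regular with probability at most $Ce^{-c\rho^{1/3}}$.*

*(b) Let a site be $\rho$-regular at time 0, and let $\zeta\ge\max(\rho,|z(0)|)$. For $-\zeta\le t\le0$ and $s\ge0$,*

$$\Phi(t-s,t)\le e^{-s/(5\zeta)}+e^{-s^{2/5}/5},\qquad S(t)\le C\zeta,\qquad |N(t)|\le C(\rho+\zeta^{3/5}).$$

*In particular $|y(t)|\le C\zeta$.*

Let $\tau=\rho^{5/4}$. The *truncated activity* $\hat w^n(t)$ is obtained by solving (5) on $[t-\tau,t]$, with the same gates and noises and with all signals initially zero.

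**Lemma 2.** *Let the sites $1,\dots,n$ be $\rho$-quiet at time 0, with $n\le\rho^{1/8}$.*

*(a) Let $w^0$ and $\hat w^0$ be time-dependent inputs to the full and truncated systems, differing by at most $\alpha$ on $[-\tau,0]$. Then*

$$|w^n(0)-\hat w^n(0)|\le\rho^{2n}\alpha+e^{-\rho^{1/5}}.$$

*(b) If $m=1$ and $b>0$, the activities for the constant inputs $\pm b$ satisfy $w^n_+(0)-w^n_-(0)\ge2b\rho^{-5n}$. This difference is nonnegative even if the sites are not quiet.*

### 5.2 action of a single high site

For large $x$ put

$$R=Z(x),\quad \rho=\rho(x)=Z(x-\sqrt x),\quad T=R^{5/4},\quad \Delta=x^{-1/2}\log x,$$

and let $H(x)=-\log(1-p(x))\ge p(x)$. Consider a block of sites $1,\dots,n$ with

$$n\le2x^{2\beta},\qquad (n-1)H(x)\le\tfrac1{16}\log x.\tag{9}$$

Since $\log Z(x)\sim e^x/2$, the scales separate:

$$n=\rho^{o(1)},\qquad \log R=\rho^{o(1)},\qquad \rho^n=R^{o(1)}.\tag{10}$$

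Fix the paths $(\xi^J,W^J)$ of one site $J$, which has level $x$ and is $\rho$-regular at time 0. Probabilities in this subsection refer to the other sites.

Let $A$ be the event that all other sites have level at most $x$. Let $Q$ be the event that they are all $\rho$-quiet at time 0, in which case we call $J$ *isolated*. By (4), (9) and Lemma 1,

$$P(A)\ge x^{-1/16},\qquad P(A\setminus Q)\le C\Delta.\tag{11}$$

Let $A_t$ and $Q_t$ be the corresponding events at time $t$ for the sites $i<J$ only. Then $Q_t\subset A_t$ and $P(A_t\setminus Q_t)\le C\Delta$. Lemma 1(a) also gives $P(Q_t\setminus A_s)\le4ne^{-cR^2/T}$ for $|t-s|\le T$. Hence

$$\text{the events }A_t,\ Q_t\ \ (-T\le t\le0)\text{ differ pairwise by probability at most }C\Delta.\tag{12}$$

Feed the block with the constant $b=|b|\mathbf e$. Let $\mathcal G$ be the $\sigma$-field of the gate paths of the sites $i<J$, and define

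$$M(t)=E[w^{J-1}(t)\mid\mathcal G],\qquad k(t)=\Phi^J(t,0),\qquad \Gamma=\int_{-T}^0k(t)\,\mathbf e\cdot M(t)\,dt.$$

Reflecting the noise components orthogonal to $\mathbf e$ shows that $M(t)$ is parallel to $\mathbf e$.

Let $w_*$ be the output at time 0 of the sites $J+1,\dots,n$ when they are fed with the constant $\mathbf e$. If $J=n$, put $w_*=\mathbf e$. We say that $J$ *restores* the input if it is isolated and $|w^n(0)-w_*|\le R^{-1/200}$.

**Lemma 3.** *(a) If $\ell^J=-x$ and $J$ is isolated, then any two inputs to site $J$ give values of $w^n(0)$ within $R^{-1/2}$ of each other.*

*(b) If $\ell^J=x$, then $J$ restores the input on $Q\cap\{\Gamma\ge R^{0.99}\}$, apart from an event of probability at most $CR^{-0.02}$.*

*Proof.* (a) Regularity gives $r(z^J)\ge R$ on $[-\tau-1,0]$. For $-\tau\le t\le0$, the two values of $y^J(t)$ therefore differ by at most

$$S^J(t)\le R^{-1}+e^{-R}S^J(t-1)\le2/R.$$

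Compare both solutions on the sites after $J$ with one truncated solution, using Lemma 2(a) and (10).

(b) On $[-T,0]$ we have $z^J\ge R/2$, so $r(z^J)\le1/R$. Together with Lemma 1(b), this gives

$$k\ge e^{-1}\text{ on }[-R,0],\qquad R/e\le K:=\int_{-T}^0k\le CR,\qquad \int_{-\infty}^{-T}k\le1.\tag{13}$$

Let $G\in\mathcal G$ be the event that $|z^i|\le R^{3/4}$ on $[-T,0]$ for all $i<J$. It contains $Q$. Write $w=w^{J-1}$, and let $\hat w$ be its truncation with $R^{3/4}$ in place of $\rho$. Lemmas 1(a) and 2(a) give

$$\|1_G(w(t)-\hat w(t))\|_2\le R^{-1/2}\qquad(-T\le t\le0).$$

Given $\mathcal G$, the variables $\hat w(t)$ and $\hat w(s)$ are independent when $|t-s|>R^{15/16}$. Since $k\le1$,

$$\Big\|1_G\int_{-T}^0k\,(w-M)\,dt\Big\|_2\le2KR^{-1/2}+(2KR^{15/16})^{1/2}\le CR^{31/32}.$$

By Chebyshev's inequality, the integral has norm at most $R^{0.98}$ on $G$, apart from probability $CR^{-0.02}$.

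Lemma 1(b) gives $|N^J(0)|\le CR^{3/5}$. It also shows that the drift of $y^J$ is bounded on $[-\tau,0]$, so $y^J$ varies there by at most $C\tau$. Thus

$$y^J(t)=\tfrac12\Gamma\mathbf e+O(R^{0.98})\qquad(-\tau\le t\le0).$$

If $\Gamma\ge R^{0.99}$, then $|w^J-\mathbf e|\le CR^{-0.01}$ on this interval. Two applications of Lemma 2(a), with (10), give

$$|w^n(0)-w_*|\le C\rho^{2n}R^{-0.01}+2e^{-\rho^{1/5}}\le R^{-1/200}.\qquad\square$$

In §5.4 and §5.5 we shall verify, for $\ell^J=x$, the estimate

$$P(A_0\cap\{\Gamma<R^{0.99}\})\le C\Delta.\tag{14}$$

By (11) and Lemma 3, for large $x$,

$$P(J\text{ is not isolated}\mid A)\le x^{-1/4},\qquad P(J\text{ does not restore}\mid A)\le x^{-1/4}.\tag{15}$$

The first bound holds for either sign of $\ell^J$. The second holds when $\ell^J=x$ and (14) is satisfied.

### 5.3 records and spatial convergence

Now number the sites *from the observer up-flow*. Let $O_n(b)$ be the activity of site 1 at time 0 when the constant $b$ is fed to site $n$, and put $O_0(b)=b$. Then $O_n(b)$ has the law of $w^n$ in the original chain. By (7), convergence of $O_n(b)$ in probability implies convergence of the observer's whole state.

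A *record* is a site $j$ whose level exceeds those of all $i<j$. It is *positive* or *negative* according to the sign of $\ell^j$. Its *block* is $1,\dots,n'$, where $n'$ is the site just before the next record, or the end of the chain if there is no next record. The record splits its block into two parts, of lengths $j-1$ and $n'-j$.

Fix a large $\Lambda$. For Theorem 1 it is only an auxiliary constant. Put

$$\kappa_d=\frac{\log(d+\Lambda)}{64\beta}.$$

Call $(d,x)$ *admissible* if $x\ge\Lambda$ and $H(x)\le\kappa_d/d$, the second condition being void for $d=0$. By (4), admissibility implies $d+\Lambda\le Cx^\beta\log(d+\Lambda)$, and hence $d+\Lambda\le x^{2\beta}$.

A record $j$ of level $x$ is *typical* if both parts of its block have admissible lengths and $j$ is $\rho(x)$-regular at time 0. Admissibility of the parts implies (9), and also

$$x\ge x_j:=(j-1+\Lambda)^{1/(2\beta)}.$$

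Let $P_{n,x}$ denote conditioning on the levels of the sites $1,\dots,n$ being at most $x$. We allow $x=\infty$.

**Lemma 4.** *(a) In the infinite chain, almost surely all but finitely many records are typical. In the chain of $n$ sites, the last record is typical with probability tending to 1.*

*(b) Assume (A1). Then $P_{n,x}(\text{all records are typical})\to1$ as $\Lambda\to\infty$, uniformly over admissible $(n,x)$ with $n\ge1$.*

*Proof.* Under $P_{n,x}$ the variables $\alpha_i=H(|\ell^i|)-H(x)$ are independent standard exponentials. Records are their successive minima, so $j$ is a record with probability $1/j$.

A part of length $d\ge1$ is too long for the record $j$ exactly when $\alpha_j>t_d:=\kappa_d/d-H(x)$. Since $\kappa_d/d$ decreases, $t_d\ge0$ for $d\le n$. Such a part lies before its record, or after it and up to the end, or after it and up to the next record. The expected numbers of the three kinds are at most

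$$\int_{t_d}^\infty e^{-(d+1)t}dt,\qquad \int_{t_d}^\infty e^{-nt}dt,\qquad \sum_{j\ge1}\int_{t_d}^\infty e^{-(j+d)t}(1-e^{-t})\,dt.$$

The expected total is therefore at most

$$3\sum_{1\le d<n}\frac1d\exp\big(-\kappa_d+H(x)\,d\big).\tag{16}$$

(a) For $n=x=\infty$ the sum (16) converges. The record levels tend to infinity. By Lemma 1(a) and the Borel–Cantelli lemma, all but finitely many sites $j$ are $\rho(x_j)$-regular. This proves the first assertion.

The parts of the last record among $n$ sites are short enough if $\min_{i\le n}\alpha_i\le\kappa_n/n$. This fails with probability $e^{-\kappa_n}$. The position and level of that record tend to infinity, which gives the second assertion.

(b) Here $H(x)\le\kappa_n/n$. For $d\le n/4$ we have $H(x)d\le\kappa_{4d}/4\le\kappa_d/2$. For $d>n/4$, concavity of $\kappa$ gives $\kappa_d-H(x)d\ge(1-d/n)\kappa_0$. So (16) is at most

$$3\sum_{d\ge1}d^{-1}e^{-\kappa_d/2}+12/\kappa_0,$$

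which tends to zero as $\Lambda\to\infty$.

The conditioning multiplies one-site probabilities by at most $e^{H(x)}\le e^{\kappa_1}$. The probability that site 1 has level below $\Lambda$, or that some site $j$ is not $\rho(x_j)$-regular, is thus at most

$$e^{\kappa_1}\Big(\Lambda^{-1}+C\sum_je^{-c\rho(x_j)^{1/3}}\Big).$$

This also tends to zero. $\square$

Condition on the position and block of a record, and on the paths of the record site. By independence, the other sites of the block then have the law $P(\cdot\mid A)$ of §5.2. This holds under $P_{n,x}$ as well. By (15), the expected number of typical records that are not isolated is at most

$$\sum_{j\ge1}j^{-1}x_j^{-1/4}.\tag{17}$$

This sum is finite and tends to zero as $\Lambda\to\infty$. When (14) holds, it also bounds the expected number of typical positive records that do not restore.

Let $j_1<j_2<\cdots$ be the records of the infinite chain, with scales $R_k$ and $\rho_k$. The record levels form a Poisson process of intensity $h(x)\,dx$ [7]. Given the levels, the signs are independent. The number of negative records is therefore almost surely finite if $I<\infty$, and almost surely infinite if $I=\infty$.

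**Lemma 5.** *Suppose that $I<\infty$, and that (14) holds at typical positive records for the inputs $b$ and $\mathbf e$. Then $O_n(b)$ converges in probability to a variable $O_\infty(\mathbf e)$ that does not depend on $|b|$. Almost surely, for all large $k$,*

$$|O_\infty(\mathbf e)-O_{j_k-1}(\mathbf e)|\le2R_k^{-1/200}.\tag{18}$$

*Proof.* Almost surely, all late records are typical, positive, and restore the input $\mathbf e$. Thus

$$|O_{j_{k+1}-1}(\mathbf e)-O_{j_k-1}(\mathbf e)|\le R_k^{-1/200}.$$

Isolation gives $R_k\le\rho_{k+1}=R_{k+1}^{o(1)}$. Summing the errors yields a limit satisfying (18).

In the chain of $n$ sites, let $j_k$ be the last record. By Lemma 4(a) and (15), it restores the input $b$ with probability tending to 1. In that case $|O_n(b)-O_{j_k-1}(\mathbf e)|\le R_k^{-1/200}$. $\square$

### 5.4 mechanism of digital change

*Proof of Theorem 1.* Almost surely, all late records are typical and isolated.

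(1) Let $j_k\le n<j_{k+1}$, and let $x$ be the level of $j_k$. By (8), this record contributes $\pm\sinh x-\log2$ to the sum. The other sites contribute at most

$$2x^{2\beta}\big(\sinh(x-\sqrt x)+\log2\big)=o(\sinh x)$$

in absolute value. So the modulus of the sum diverges, and its sign is eventually that of the last record. The terms are independent and identically distributed, so the direction of numbering is immaterial.

(2) There are infinitely many negative records. At each late one, Lemma 3(a) shows that all $O_n(b)$ with $n\ge j_k$ and $|b|\le1$ lie within $R_k^{-1/2}$ of one another. They therefore converge to a common limit.

(3) We first verify (14), in the notation of §5.2. By symmetry we may take $b>0$. Since $g$ is odd, Lemma 2(b) gives

$$M(t)=\tfrac12E[w_+^{J-1}(t)-w_-^{J-1}(t)\mid\mathcal G]\ge b\rho^{-5n}P(Q_t\mid\mathcal G).$$

By (10) and (13), the inequality $\Gamma<R^{0.99}$ then forces $\int_{-R}^0P(Q_t^c\mid\mathcal G)\,dt\ge R/2$. As $A_0\in\mathcal G$, Markov's inequality and (12) give

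$$P(A_0\cap\{\Gamma<R^{0.99}\})\le\frac2R\int_{-R}^0P(A_0\setminus Q_t)\,dt\le C\Delta.$$

Lemma 5 now provides the limits $O_\infty(\pm1)$. For large $k$, Lemma 2(b), (18) and (10) give

$$O_\infty(1)-O_\infty(-1)\ge2\rho_k^{-5j_k}-4R_k^{-1/200}>0.$$

The two limits are thus strictly ordered almost surely. By symmetry their means are opposite. $\square$

### 5.5 mechanism of analogue change

For a vector signal there is no order relation, and the sign of $\mathbf e\cdot M$ is not known in advance. We control it by induction on the length of the chain. The inductive step needs an averaging property of the gates.

**Lemma 6.** *In the setting of §5.2, assume (A3), $\ell^J=x\ge\Lambda$, $J>1$, and*

$$\bar w:=E[\mathbf e\cdot w^{J-1}(0)\mid A_0]\ge1/2.$$

*Then (14) holds.*

*Proof.* Put $d=J-1$ and

$$\Omega=\{|\ell|\le x-\sqrt x,\ |q|\le x^{3\beta+1}\}.$$

Let $\Omega_t$ be the event that the $d$ gates before $J$ lie in $\Omega$ at time $t$. By (A3) and (9), we have $d\,\pi(|q|>x^{3\beta+1})\le2/x$. So the events $\Omega_t$ may be added to the list in (12).

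We first bound the Poincaré constant of $\pi(\cdot\mid\Omega)$. We use two standard facts [8]. Multiplying a density by $e^{-\theta V}$ increases the constant by at most the factor $e^{\theta\,\mathrm{osc}V}$, and taking products preserves it.

In the coordinates $(\ell,q)$, the set $\Omega$ is a rectangle. Its sides, and the oscillation of $V$ on it, are at most $x^C$. The Jacobian of $(\ell,q)\mapsto(z,u)$ has nonzero entries $Z'$, $-qZ''/Z'^2$ and $1/Z'$, so its norm is at most $\rho^2$ on $\Omega$. For gradients in $(z,u)$, the constant on $\Omega^d$ is therefore at most

$$\rho^4\exp(x^C)\le R^{1/4}.\tag{19}$$

Let $f(t)=\mathbf e\cdot w^{J-1}(t)-\bar w$. By stationarity, $E[1_{A_t}f(t)]=0$. Define $\hat f(t)$ in the same way from the truncated activity. On $Q_t$ we have $|f(t)-\hat f(t)|\le e^{-\rho^{1/5}}$.

Take $-T\le s<t\le0$ with $t-s\ge2\sqrt R$. The variable $\hat f(t)$ depends only on the gates and noise increments in $[t-\tau,t]$. Its conditional expectation given the past up to time $s$ is therefore a function $\psi$ of the gates at time $s$.

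This $\psi$ is the image of a function bounded by 2 under the reversible gate semigroup, run for the time $t-\tau-s\ge\sqrt R$. The spectral theorem gives

$$\int|\nabla\psi|^2\,d\pi^{\otimes d}\le CR^{-1/2}.$$

If $\bar\psi$ is the mean of $\psi$ on $\Omega^d$, then by (19)

$$\int_{\Omega^d}|\psi-\bar\psi|^2\,d\pi^{\otimes d}\le CR^{-1/4}.$$

Moreover, by (12),

$$\pi(\Omega)^d\,\bar\psi=E[1_{\Omega_s}\hat f(t)]=E[1_{A_t}f(t)]+O(\Delta)=O(\Delta).$$

Hence $E[1_{\Omega_s}|\psi|]=O(\Delta)$, and

$$E[1_{A_0}f(s)f(t)]=E[1_{\Omega_s}f(s)\psi]+O(\Delta)=O(\Delta).$$

Jensen's inequality and (13) now give

$$E\big[1_{A_0}(\Gamma-\bar wK)^2\big]\le E\Big[1_{A_0}\Big(\int_{-T}^0kf\Big)^2\Big]\le C\Delta K^2+C\sqrt R\,K\le C\Delta K^2.$$

If $\Gamma<R^{0.99}$, then $|\Gamma-\bar wK|\ge K/4$. Chebyshev's inequality yields (14). $\square$

*Proof of Theorem 2.* We show by induction on $n\ge1$ that

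$$E_{n,x}[\mathbf e\cdot O_n(b)]\ge1-\delta\tag{20}$$

for all admissible $(n,x)$ and all $b=|b|\mathbf e$ with $\delta/2\le|b|\le1$.

Consider a typical positive record. The up-flow part of its block is admissible and has length less than $n$. If this part is empty, then $\Gamma=|b|K\ge R^{0.99}$. Otherwise the induction hypothesis gives $\bar w\ge1/2$, and Lemma 6 applies. In both cases (14) holds, with constants independent of $n$ and $\Lambda$.

Feed the block of the last record with $b$, and all other blocks with $\mathbf e$. Three kinds of failure are possible.

- Some record is not typical. The probability of this is controlled by Lemma 4(b).
- Some record with admissible parts is negative. By (A2), this has probability at most $\sum_j\beta/(j\log^2x_j)\le C/\log\Lambda$.
- Some typical positive record does not restore. This has probability at most (17).

All three bounds tend to zero as $\Lambda\to\infty$, uniformly in $n$ and $x$. If no failure occurs, telescoping over the records down to $O_0(\mathbf e)=\mathbf e$ gives

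$$|O_n(b)-\mathbf e|\le\sum_kR_k^{-1/200}\le2Z(\Lambda)^{-1/200}.$$

So (20) holds once $\Lambda\ge\Lambda_0$, with $\Lambda_0$ independent of $n$.

Consequently (14) holds at every typical positive record. Since (H) and (A2) imply $I<\infty$, and $|a|\ge\delta$ implies $|b|\ge\delta/2$, Lemma 5 gives convergence. Orthogonal symmetry makes the limiting mean equal to $\gamma\mathbf e$. Finally, (20) with $x=\infty$ gives $\gamma\ge1-\delta$. $\square$

## 6 Noise effect on input dependence

Fix $0<\sigma_S<\sigma_L$, and put $\theta_S=2/\sigma_S^2$ and $\theta_L=2/\sigma_L^2$. Let $\chi$ be smooth, even and nondecreasing on $[0,\infty)$, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Write

$$\chi_+(\ell)=\chi(\ell)1_{\ell>0},\qquad \langle\ell\rangle=\sqrt{9+\ell^2},\qquad \mathcal L=\log\langle\ell\rangle.$$

Define

$$\begin{aligned}
V_+&=2\mathcal L+\big(\langle\ell\rangle^{1+\theta_L}q\big)^2,\\
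V_-&=\mathcal L+2\mathcal L\,\chi\big(\langle\ell\rangle^{1+\theta_L+\theta_S}\mathcal L^2q\big)+\big(\langle\ell\rangle\mathcal L^2q\big)^2,\\
V_1&=\chi_+V_++(1-\chi_+)V_-,\\
V(\ell,q)&=V_1\big(\ell,q/\omega(\ell)\big),\qquad \omega(\ell)=1+\Lambda^{3\theta_S+2}\chi(\ell/\Lambda).
\end{aligned}\tag{21}$$

The blocking side $\ell<0$ has a narrow valley of low energy inside a broad valley of high energy. The restoring side $\ell>0$ is intermediate in both energy and width.

**Theorem 3.** *Fix $m\ge1$ and $0<\delta\le1/2$, and take $\Lambda$ sufficiently large. The chain (3), (5), (21) behaves as follows.*

1. *For $\sigma=0$, all initial states converge site by site to a linearly stable fixed point, with $\xi^i_*=0$ and $|y^i_*|\le2^{-i}$.*
2. *For $\sigma_S\le\sigma\le\sigma_L$, the conclusion of Theorem 2 holds. If $m=1$, that of Theorem 1(3) holds too.*
3. *For $0<\sigma<\sigma_S$ and for $\sigma>\sigma_L$, the limiting law is independent of the input.*

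*For every $\sigma>0$, the input is retained if and only if $\sum_{i\le n}\lambda^S(i)\to+\infty$ almost surely.*

The proof occupies the rest of this section.

### 6.1 fixed point and stationary density

We have $q\,\partial_qV>0$ for $q\ne0$. On the axis, $V(\ell,0)=(1+\chi_+)\mathcal L$, whose derivative has the sign of $\ell$. The origin is thus the only critical point, and it is a nondegenerate minimum.

Since $V\to\infty$ at infinity, every noise-free gate tends to the origin. Then $r\to1$, and successively $y^i\to y^i_*=\frac12g(y_*^{i-1})$. The linearization is block triangular with stable diagonal blocks. This proves (1).

For $\sigma>0$ we have $\nu\propto\omega\nu_1$, where $\nu_1(\ell)=\int e^{-\theta V_1}dq$. For $x\ge2$, locally uniformly in $\theta>0$,

$$\nu_1(x)\asymp x^{-1-2\theta-\theta_L},\qquad \nu_1(-x)\asymp\frac{x^{-1-\theta-\theta_L-\theta_S}+x^{-1-3\theta}}{\log^2x}.\tag{22}$$

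The first relation is a Gaussian integral. For the upper bound in the second, split the integral where the argument of $\chi$ has modulus 2. For the lower bound, use $V_-\le\mathcal L+1$ where that argument has modulus at most 1, and use $\chi\le1$ on the whole line.

By (22), $e^{-\theta V}$ is integrable for every $\theta>0$. Also, $\nu_1(x)+\nu_1(-x)$ varies by a bounded factor on each interval $[x,2x]$ with $x\ge1$. Since $\omega$ is even and nondecreasing in $|\ell|$, condition (H) follows, with $\beta$ independent of $\Lambda$. Finally,

$$\frac{\nu(-x)}{\nu(x)}\asymp\frac{x^{\theta-\theta_S}+x^{\theta_L-\theta}}{\log^2x}.\tag{23}$$

### 6.2 retention of the input at medium noise

Let $\theta_L\le\theta\le\theta_S$. Then (23) gives (A2), and hence $I<\infty$.

The mass of $\omega\nu_1$ on $|\ell|\le\Lambda$ is bounded. Its mass on $\ell\ge2\Lambda$ is at least $c\Lambda^2$, because $2\theta+\theta_L\le3\theta_S$. This gives (A1) for large $\Lambda$.

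We have $0\le V\le V_1$, and $V_1$ grows at most polynomially. Since $V_1-q^2$ is nondecreasing in $|q|$, the conditional mean of $|q|/\omega$ given $\ell$ is at most the mean modulus for the Gaussian density proportional to $e^{-\theta q^2}$. Thus $\int|q|\,d\pi\le C\Lambda^{3\theta_S+2}$, which gives (A3).

One value of $\beta$ serves for the whole interval and for all large $\Lambda$. Theorems 1 and 2 now give (2).

### 6.3 loss of the input at weak and at strong noise

If $0<\sigma<\sigma_S$, then $\theta>\theta_S$, and the first term of (23) diverges. The narrow blocking valley wins because its energy is low.

If $\sigma>\sigma_L$, then $\theta<\theta_L$, and the second term diverges. The broad blocking valley wins because its entropy is large.

In both cases $\phi(x)\to1$. Since $\int_0^xh=-\log p(x)\to\infty$, we get $I=\infty$. Theorem 1 gives (3) and the last assertion of Theorem 3. $\square$

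## 7 Discussion and conclusions

We have shown that noise-induced input dependence can persist to infinite distance in a chain of the form (1). Each of the questions in §1 has an exact answer in this family. Both a sign and a direction can be read arbitrarily far down-flow. The deciding quantity, in Theorems 1 and 3, is the sum of the local spatial exponents. Both limits of the noise range are determined, and the response jumps from zero to at least $1-\delta$ on entering that range.

The use of summed local exponents is due to Fujimoto and Kaneko [1], but the mechanism here differs from their pulse generation. The fixed point in Theorem 3 is convectively stable at every site. In their classification this is Type 1, for which no input dependence is expected. The exponents of the noise-free fixed point therefore do not decide the matter in general.

The closest rigorous work concerns the positive rates problem. Gács [9] constructed a one-dimensional noisy cellular automaton that remembers its initial state. Building on it, Marsan, Sablik and Törmä [10] obtained an automaton that is ergodic at low and high noise and non-ergodic at an intermediate rate. They too use an autonomous layer that can block a second layer. These results have finite state spaces, and in that respect they are stronger than ours. They use two-way interactions, however, and the transition points are not located. The present proof does not use Gács's construction.

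For relay chains, Polyanskiy and Wu [11] showed that memoryless relays of bounded power lose a message in Gaussian noise. It is also known that relays can avoid such loss if their block length grows with the length of the line [12]. In our chain all elements are identical, and the long averaging times are supplied by stationary fluctuations. Fluctuating rate constants are familiar as dynamical disorder [13]. The dominance of the largest term in a sum with very heavy tails goes back to Darling [14].

The price is that these tails are extreme. The probability of $|z|>R$ decays only like a power of $1/\log\log R$, and the averaging times are correspondingly long. The model is therefore not a quantitative description of a cell. The following problems remain.

1. Decide whether the activator–inhibitor chain of [1] retains its input permanently or only over a long distance.
2. Obtain Theorem 3 with elements whose stationary laws have finite moments.
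3. Decide whether $I<\infty$ alone suffices for analogue dependence when $m\ge2$.

## Appendix: estimates for regular and quiet sites

*Proof of Lemma 1.* (a) We use the forward–backward decomposition of Lyons and Zheng [15]. By reversibility, $t\mapsto\xi(s-t)$ solves (3) with another Brownian motion $\tilde B$. Subtracting the two equations cancels the drift and leaves

$$2\big(z(t)-z(0)\big)=\sigma\big(B_1(t)-B_1(0)\big)-\sigma\big(\tilde B_1(s)-\tilde B_1(s-t)\big).$$

Each bracket on the right is a Brownian motion in $t\in[0,s]$. The maximal inequality gives the first bound.

Put $s_k=2^k\rho^{5/3}$. If regularity fails, then for some $k\ge0$ the combined increment exceeds $\frac12s_k^{3/5}$ within a time $s_{k+1}$. The probabilities $Ce^{-cs_k^{1/5}}$ of these events sum to at most $Ce^{-c\rho^{1/3}}$.

(b) On $[t-s,t]$, regularity gives $|z|\le2\max(\zeta,s^{3/5})$. Hence $r\ge1/(5\max(\zeta,s^{3/5}))$ there, which yields the bounds on $\Phi$ and $S$.

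Integration by parts expresses $N(t)$ as the average of $\sigma(W(t)-W(t-s))$ over a probability distribution in $s$. This distribution has tail $\Phi(t-s,t)$ and mean $S(t)\le C\zeta$. The averaged quantity has norm at most $\rho+\zeta^{3/5}+s^{3/5}$, so Jensen's inequality bounds $N$. The bound on $y$ follows from (7). $\square$

*Proof of Lemma 2.* On $[-\tau,0]$, a quiet site has $|z|\le\frac32\rho$, so $(4\rho)^{-1}\le r\le4\rho$.

(a) Lemma 1(b) with $\zeta=\tau$ gives $|y^i(-\tau)|\le C\tau$. In this proof, let $\hat w^i(t)$ denote the solution started from zero at the fixed time $-\tau$. Put

$$\varphi(t)=\alpha+\tau e^{-(t+\tau)/(8\rho)},\qquad c_i=\sup_{[-\tau,0]}\frac{|w^i-\hat w^i|}{\varphi}.$$

We have $\int_{-\tau}^te^{-(t-s)/(4\rho)}\varphi(s)\,ds\le8\rho\,\varphi(t)$. Variation of constants therefore gives $c_i\le C+4\rho c_{i-1}$, with $c_0\le1$. Thus $c_n\le\rho^{2n}$. The claim follows because $\rho^{2n}\tau e^{-\rho^{1/4}/8}\le e^{-\rho^{1/5}}$.

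(b) Let $D^i=w_+^i-w_-^i$. By (6) and the monotonicity of $g$, we have $D^i\ge0$ at all times.

On $[-1/\rho,0]$, Lemma 1(b) gives $|y^i_\pm|\le C\rho$, so $g'\ge c\rho^{-3}$ between these two values. Also $\Phi^i\ge e^{-4}$ on this interval. Hence

$$D^i(t)\ge c\rho^{-3}\int_{-1/\rho}^tD^{i-1}(s)\,ds.$$

Iterating from $D^0=2b$ gives $D^n(0)\ge2b(c\rho^{-4})^n/n!\ge2b\rho^{-5n}$. $\square$
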